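\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Im{\operatorname{Im}}
\def\cork{\operatorname{cork}}
\def\Cliff{\operatorname{Cliff}}
\def\gon{\operatorname{gon}}
\def\Hom{\operatorname{Hom}}
\def\Num{\operatorname{Num}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\Q{{\mathcal Q}}
\def\R{{\mathcal R}}
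\def\V{{\mathcal V}}
\def\Z{{\mathcal Z}}
\def\wt{\widetilde}

\begin{document}

\title{The corank of Gaussian maps for curves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve of genus $g$ with $\phi$-invariant at least $3$ on an Enriques surface $S$. We prove
that the Gaussian map $\Phi_{M,\omega_C}$ is surjective for every line bundle $M$ of degree at least
$2g+14\phi+6$ and, once $g$ exceeds an absolute constant, for every $M$ of degree at least $2g+1$. In the second
statement neither the bound on the degree nor the bound on $\phi$ can be lowered. It follows from the formula
$\cork\Phi_{M,\omega_C}=h^0(N_{C/S}\otimes M^{-1})$, which we prove for very ample $M$ in a wider range of
degrees. For $\phi=2$ and $g\geq 8$ the optimal degree bound lies between $2g+7$ and $2g+15$.
\end{abstract}

\maketitle

\section{Introduction}

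One of the main ways to show that a projective curve is not a hyperplane section of any surface, apart from
cones, is to prove that a Gaussian map is surjective. We work over $\CC$, with the following conventions.

\begin{notation}
Given line bundles $M,N$ on a smooth irreducible curve $C$, we write $\mu_{M,N}$ for the multiplication map
$H^0(M)\otimes H^0(N)\to H^0(M\otimes N)$ and
\[ \Phi_{M,N}:\Ker\mu_{M,N}\to H^0(\omega_C\otimes M\otimes N) \]
for the Gaussian map, given locally by $s\otimes t\mapsto s\,dt-t\,ds$. For a nef and big line bundle $L$ on an
Enriques surface $S$ we set $\phi(L)=\min\{E.L : E>0,\ E^2=0\}$. Smooth rational curves on $S$ are called
\emph{nodal}, and $S$ is \emph{unnodal} if it contains none.
\end{notation}

By the theorem of Zak and L'vovsky \cite{za,lv}, the map that governs the extensions of $C\subset\PP H^0(M)$ is
$\Phi_{M,\omega_C}$. For arbitrary curves of genus $g$, Bertram, Ein and Lazarsfeld \cite{bel} proved its
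surjectivity from a degree close to $4g$ on, with a correction given by the Clifford index.

Now let $C\in|L|$ lie on an Enriques surface. Then $\Phi_{L_{|C},\omega_C}$ is not surjective when $L$ is very
ample \cite{bc,cv}. Knutsen and Lopez \cite{kl} found sufficient conditions for the surjectivity of
$\Phi_{M,\omega_C}$ when $C$ is general in $|L|$. For $L^2\geq8$ they ask that $h^0(2L_{|C}-M)$ be $0$, or $1$,
or at most $\Cliff(C)-2$, and by Riemann-Roch each of these forces
\[ \deg M\geq 3g-2\phi(L). \]
Later work has dealt with particular line bundles. For $S$ unnodal and $\phi(L)\geq7$, Faro and Spelta \cite{fs}
proved that $\Phi_{L_{|C},L_{|C}}$ is surjective, and Faro, Frediani and Lacopo \cite{ffl} did the same for
$\Phi_{\omega_C,\omega_C}$. Singular curves are studied in \cite{fa}.

In this article we return to arbitrary $M$ and bring the degree down to $2g$ and below.

\begin{mainthm}
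There are absolute constants $g_0$ and $\epsilon>0$ with the following property. Let $L$ be a base-point free
line bundle on an Enriques surface $S$, with $L^2=2g-2\geq4$ and $\phi=\phi(L)$. Let $C$ be any smooth curve in
$|L|$ and let $M$ be a very ample line bundle on $C$. Then
\[ \cork\Phi_{M,\omega_C}=h^0(L_{|C}-M) \]
in each of the following cases:
\begin{itemize}
\item[(i)] $\phi=2$, $g\geq8$ and $\deg M\geq 2g+15$;
\item[(ii)] $\phi\geq3$ and $\deg M\geq 2g+14\phi+6$;
\item[(iii)] $\phi\geq3$, $g\geq g_0$ and $\deg M\geq 2g-\frac12\phi$;
\item[(iv)] $\phi\geq4$, $g\geq g_0$, $S$ is unnodal and $\deg M\geq(2-\epsilon)g$.
\end{itemize}
\end{mainthm}

If $\deg M\geq2g+1$, then $M$ is automatically very ample and the formula says that $\Phi_{M,\omega_C}$ is
surjective. Thus (i) contains the main theorem of \cite{kl} as soon as $g\geq19$, and (ii) does so as soon as
$g\geq16\phi+6$. Recall here that $\phi^2\leq2g-2$. From (iii) and Remark \ref{sharp} we obtain optimal statements.

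\begin{maincor}
Let $S$, $L$ and $C$ be as above, with $g\geq g_0$.
\begin{itemize}
\item[(a)] The map $\Phi_{M,\omega_C}$ is surjective for all $M$ of degree at least $2g+1$ if and only if
$\phi\geq3$. It is never surjective for all $M$ of degree $2g$.
\item[(b)] If $\phi\geq4$, then $L_{|C}$ is the only very ample line bundle $M$ of degree at least $2g-2$ such that
$\Phi_{M,\omega_C}$ is not surjective, and for it the corank is one. In particular $\Phi_{\omega_C,\omega_C}$ is
surjective, and the abstract curve $C$ determines the $2$-torsion bundle ${K_S}_{|C}$.
\end{itemize}
\end{maincor}

We have not computed $g_0$ and $\epsilon$, and the value of $g_0$ given by the proof is very large. Some
restriction on the genus is necessary in (iii) (Remark \ref{sharp}). For the finitely many genera below $g_0$ we
prove only (i) and (ii), and the optimal bound remains open.

Sections \ref{basic} and \ref{enriques} contain the general facts that we need about Gaussian maps and about
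Enriques surfaces. In Section \ref{standard} we single out the sections of the twisted normal bundle of the
canonical curve that come from the ambient space or from $S$. The theorem amounts to showing that there are no
others. The hardest part is Section \ref{large}. There we first show that every section has this form if some poles
are allowed, and then that the poles would prevent $M$ from being very ample. The proof is completed in Section
\ref{proof}.

\section{General results on Gaussian maps}
\label{basic}

In this section $C$ is a smooth irreducible nonhyperelliptic curve of genus $g$. We write line bundles additively
and set
\[ K=\omega_C,\qquad V=H^0(K),\qquad \N=N_{C/\PP^{g-1}}(-1). \]
The Euler sequence gives a surjection $V^*\otimes\O_C\to\N$, through which we regard elements of $V^*$ as sections
of $\N$. If $N$ is a globally generated line bundle, $\M_N$ denotes the kernel of its evaluation map.

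\subsection{Preliminaries}

We will use three known results.

\begin{thm}
\label{known}
Let $M,N,N'$ be line bundles on $C$.
\begin{itemize}
\item[(a)] {\rm\cite[Thm.4.e.1]{gr}} If $N$ is base-point free and $h^1(N'-N)\leq h^0(N)-2$, then $\mu_{N,N'}$ is
surjective.
\item[(b)] {\rm\cite[Thm.4.b.2]{gr}} If $M$ is very ample, then $\mu_{M,K}$ is surjective.
\item[(c)] {\rm\cite[Cor.2.10 and Cor.2.14]{kl}} If $g\geq5$ and $\deg M\geq4g+2$, then $\Phi_{M,K}$ is surjective.
\end{itemize}
\end{thm}

The next lemma is a form of \cite[Prop.1.10]{wa2}.

\begin{lemma}
\label{dual}
Let $M$ be very ample and let $A=K-M$. Then $\Coker\Phi_{M,K}$ is dual to the cokernel of
$V^*\otimes H^0(A)\to H^0(\N\otimes A)$.
\end{lemma}

\begin{proof}
Up to a scalar, $\Phi_{M,K}$ is the map induced on global sections by the surjection in
\[ 0\to\N^*\otimes M\to\M_K\otimes M\to 2K+M\to0. \]
By Theorem \ref{known}(b), $H^1(\M_K\otimes M)$ injects into $V\otimes H^1(M)$. Hence $\Coker\Phi_{M,K}$ is the
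kernel of $H^1(\N^*\otimes M)\to V\otimes H^1(M)$, and we apply Serre duality.
\end{proof}

\begin{lemma}
\label{tangent}
Suppose that $\gon(C)\geq5$ and let $0\neq u\in V^*$. The zero divisor of $u\in H^0(\N)$ is $0$, $q$ or $2q$ for
some $q\in C$. In the last case $u$ represents the point $q\in\PP^{g-1}$.
\end{lemma}

\begin{proof}
The section $u$ vanishes at $q$ if and only if $u$ lies on the tangent line at $q$. Every effective divisor of
degree $4$ spans a $\PP^3$, so distinct tangent lines are disjoint. Moreover, if $\varphi(y)\in V^*$ is a local
parametrization of $C$ at $q$, then $\varphi,\varphi',\varphi''$ are independent at $y=0$. Suppose that
$u\equiv a\varphi+b\varphi' \bmod y^k$. Differentiating, we get $b\equiv a+b'\equiv0 \bmod y^{k-1}$. For $k=2$
this gives $u=a(0)\varphi(0)$, and for $k=3$ it gives $u=0$.
\end{proof}

\subsection{Curves with two pencils}

The use of pencils to produce elements in the image of a Gaussian map goes back to Wahl and Voisin; see
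\cite{wa1,vo2,pa}. We need the following variant.

\begin{prop}
\label{twopencils}
For $i=1,2$, let $G_i$ be a line bundle of degree $d_i\leq g-1$ and let $r_i\in H^0(K+2G_i)$ be the Wronskian of
two independent sections of $G_i$. Suppose that the divisor of common zeros of $r_1$ and $r_2$ has degree at most
$2d_1+2d_2$. If $\deg M\geq2g-3+3d_1+3d_2$, then $\Phi_{M,K}$ is surjective.
\end{prop}

\begin{proof}
We have $h^0(K-G_i)\geq g+1-d_i\geq2$. Let $W_i$ be the base divisor of $|K-G_i|$. Since
$h^0(G_i+W_i)\geq2+\deg W_i$, Clifford's theorem gives $\deg W_i\leq d_i-2$. It also gives
$h^0(2K-M)\leq g-1-d_i$, because $\deg(2K-M)\leq 2g-4-2d_i$. By Theorem \ref{known}(a),
\[ H^0(K-G_i)\cdot H^0(M-G_i)=H^0(K+M-2G_i-W_i). \]
Let $x_0,x_1$ be the two sections of $G_i$. For $a\in H^0(K-G_i)$ and $b\in H^0(M-G_i)$ we have
$\Phi_{M,K}(bx_0\otimes ax_1-bx_1\otimes ax_0)=2abr_i$. So $\Im\Phi_{M,K}$ contains $H^0(2K+M-Z_i)$, where
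$Z_i=\operatorname{div}(r_i)+W_i$. As $\deg(2K+M-Z_1-Z_2)\geq2g+1$, these two subspaces span $H^0(2K+M-Z)$, where
$Z=\min(Z_1,Z_2)$.

Finally $\deg Z\leq3d_1+3d_2-4$, whence $\deg(M-Z)\geq2g+1$ and $H^1(\M_K\otimes(M-Z))=0$ by Theorem
\ref{known}(b). Therefore $\Im\Phi_{M,K}$ surjects onto $H^0((2K+M)_{|Z})$.
\end{proof}

\subsection{Tetragonal curves}
\label{tetra}

Let $C$ be tetragonal of genus $g\geq7$ and let $f:C\to\PP^1$ be given by a $g^1_4$, say $|G|$. The global sections
of $f_*K$ generate a subbundle $\E$ of rank $3$. By \cite[\S6]{sch1}, the kernel of $S^2\E\to f_*(2K)$ is
$\O(b_1)\oplus\O(b_2)$ with $b_1\geq b_2$ and $b_1+b_2=g-5$, and $C\subset\PP\E$ is the complete intersection of
the two corresponding conic bundles.

\begin{prop}
\label{tetragonal}
If $\deg M\geq2g+5$, then
\[ \cork\Phi_{M,K}=h^0(2K-b_1G-M)+h^0(2K-b_2G-M). \]
\end{prop}

\begin{proof}
The curve has no $g^2_5$, so $\Cliff(C)=2$ and $K-G$ is base-point free. The image of $\PP\E$ in $\PP^{g-1}$ is
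the scroll defined by the $2\times2$ minors of the matrix of $\mu_{G,K-G}$. This matrix vanishes nowhere on $C$.
So the scroll is isomorphic to $\PP\E$ near $C$, and its conormal bundle, twisted by $K$, restricts to
$\M_{K-G}(-G)$. We get
\[ 0\to\M_{K-G}(-G)\to\N^*\to\O_C(b_1G-K)\oplus\O_C(b_2G-K)\to0. \]
Since $\deg(M-K)\geq7$ and $\Cliff(C)=2$, we have $h^1(M-K)\leq g-5=h^0(K-G)-2$. Also $H^1(M-G)=0$. Hence
$H^1(\M_{K-G}\otimes(M-G))=0$ by Theorem \ref{known}(a). Now twist the sequence by $M$ and apply Lemma
\ref{dual}, where $H^0(A)=0$.
\end{proof}

\section{Pencils and linear series on Enriques surfaces}
\label{enriques}

From now on $S$, $L$, $C$ and $\phi$ are as in the main theorem. We set $H=L+K_S$ and $\eta={K_S}_{|C}$. Then
$H_{|C}=K$, $V=H^0(S,H)$ and $\eta\neq0$. A line bundle on $S$ is understood to be restricted to $C$ when it is
added to a line bundle on $C$. For a vector bundle $\V$ on $\PP^1$, we write $\V\geq a$ if all its line bundle
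summands have degree at least $a$.

We use the following standard facts from \cite{cd}.
\begin{itemize}
\item $\Num(S)\cong U\oplus E_8(-1)$. An irreducible curve has nonnegative square unless it is nodal, and then
its square is $-2$. Nef and big line bundles have no higher cohomology. A nef divisor of square zero is
numerically $j$ times a half-fiber of an elliptic pencil, and has at most $1+j/2$ independent sections.
\item $2\leq\phi\leq\sqrt{L^2}$, and there is an elliptic pencil $f:S\to\PP^1$ whose two multiple fibers $2E$ and
$2E'$ satisfy $E.L=\phi$ and $E'\sim E+K_S$. We fix it and write $F$ for the class of a fiber.
\item A nef and big line bundle $N$ with $\phi(N)\geq3$ is base-point free and embeds the complement of the nodal
curves orthogonal to $N$. If $S$ is unnodal and $\phi(N)\geq4$, every subscheme of length $3$ imposes independent
conditions on $|N|$ (see \cite{kn}).
\end{itemize}
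For nef classes $D,D'$ the Hodge index theorem gives
\begin{equation}
\label{hodge}
D.D'\leq 2(D.L)(D'.L)/L^2.
\end{equation}
If $N$ lies in the positive cone and $N.R<0$ for a nodal curve $R$, then $N-R$ lies in the positive cone and
$(N-R)^2\geq N^2$. After finitely many such subtractions we reach a nef and big class, which we call a
\emph{nef reduction} of $N$.

\subsection{The elliptic pencil}

\begin{lemma}
\label{horizontal}
Let $N$ be a line bundle with $N.E=n>0$ and $N^2\geq2n^2$. Then $N.R\geq0$ for every irreducible curve $R$ not
contained in a fiber, and $f_*N\geq-1$.
\end{lemma}

\begin{proof}
Let $r=R.E\geq1$. The class $rN-nR$ is orthogonal to $E$, so its square is nonpositive. Hence
$2rn\,N.R\geq r^2N^2-2n^2\geq0$. It follows that a nef reduction $N'$ of $N$ is obtained by subtracting components
of fibers only. Then $f_*N'\subset f_*N$ have the same rank and $H^1(f_*N')\subset H^1(N')=0$. Therefore
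$H^1(f_*N)=0$.
\end{proof}

\begin{lemma}
\label{P}
There is a pencil $|P|$ without fixed components such that $P^2=2$, $P.E=1$ and $p:=P.L$ satisfies
\begin{equation}
\label{pbound}
L^2\leq2\phi p\leq L^2+3\phi^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $E^\perp/E\cong E_8(-1)$, and $E_8$ has covering radius $1$ \cite[Ch.4]{cs}. So there is a class $P$ with
$P.E=1$ and $(L-\phi P)^2\geq-\phi^2$. Adding a multiple of $E$ we get $P^2=2$, and the upper bound follows.
Reflections in nodal curves that meet $P$ negatively make $P$ nef. They preserve $P^2$ and increase neither $P.L$
nor $P.E$, and $P.E$ stays positive. The lower bound follows from $(L-\phi P)^2\leq0$. Finally one of $|P|$ and
$|P+K_S|$ has no fixed components \cite[Prop.3.1.6 and Cor.3.1.4]{cd}.
\end{proof}

We fix such a $P$. The Wronskians of the pencils $|F|$ and $|P|$ give an injection
$\O_S(-2F)\oplus\O_S(-2P)\to\Omega^1_S$, which degenerates along a divisor in $|K_S+2F+2P|$. If $L^2>4\phi+2p$,
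this divisor does not contain $C$, and then
\begin{equation}
\label{jacobian}
\O_C(-2F)\oplus\O_C(-2P)\subset{\Omega^1_S}_{|C}\quad\text{has colength }4\phi+2p.
\end{equation}

\begin{lemma}
\label{quadrics}
Let $T$ be nef and big with $T.E=2$. Then the rank two bundle $\Q_T=\Ker\{S^2f_*T\to f_*(2T)\}$ satisfies
$\Q_T\geq\frac14T^2-4$.
\end{lemma}

\begin{proof}
Let $\varpi:\PP^1\to\PP^1$ be the double cover branched at $f(E)$ and $f(E')$. Let $\wt f:\wt S\to\PP^1$ be the
induced elliptic pencil on the K3 cover of $S$, let $\wt T$ be the pull-back of $T$, and set $\wt\V=\wt f_*\wt T$.
By Riemann-Roch, $\wt\V$ has rank $4$ and degree $T^2-2$, while $\wt f_*(2\wt T)$ has rank $8$ and degree
$4T^2-6$. So the kernel $\wt\Q=\O(c_1)\oplus\O(c_2)$ of $S^2\wt\V\to\wt f_*(2\wt T)$, where $c_1\geq c_2$, satisfies
\[ c_1+c_2\geq5(T^2-2)-(4T^2-6)=T^2-4. \]
The determinant of a quadric gives a binary quartic $S^4\wt\Q\to(\det\wt\V)^{\otimes2}$. At a general point its
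roots are distinct, since the fiber is a smooth intersection of two quadrics. Its components on $\O(4c_1)$ and
$\O(3c_1+c_2)$ therefore cannot both vanish, whence $3c_1+c_2\leq2T^2-4$. It follows that $c_2\geq\frac12T^2-4$.

At each of the two ramification points of $\varpi$, an anti-invariant local parameter multiplies $\wt\V$ into
$\varpi^*f_*T$. Hence $\wt\Q(-4)\subset\varpi^*\Q_T$, and the lemma follows.
\end{proof}

\subsection{Linear series of small degree}

For $\kappa=0$ the next lemma is a form of the extension theorem of Serrano \cite{se}. The proof is the usual
vector bundle argument; compare \cite[Lemma 3.1]{kl}.

\begin{lemma}
\label{extension}
Let $\kappa\in\{0,K_S\}$ and let $h$ be a rational section of $\kappa_{|C}$ whose pole divisor has degree $d$, with
$0<4d<L^2$. Then $h$ extends to a rational section of $\kappa$ on $S$ whose pole divisor $D\neq0$ is nef and
satisfies $2D^2\leq D.L\leq d+D^2$. In particular $D.L\leq2d$.
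\end{lemma}

\begin{proof}
Let $W$ be the pole divisor of $h$. The kernel of the surjection $(1,h):\O_S\oplus\kappa\to\O_C(W)$ is a vector
bundle with $c_1\equiv-L$ and $c_2=d$. By Bogomolov's theorem \cite{bo} it has a saturated line subsheaf
$\O_S(-D)$ such that $L-2D$ lies in the positive cone and $D.(L-D)\leq d$. The inclusion is given by two sections
$a,b$ with $a+bh=0$ on $C$. As $D.L<L^2$, no nonzero section of $D$ or of $D+\kappa$ vanishes on $C$. Thus $a$ and
$b$ are both nonzero on $C$, and by saturation they have no common factor. So $D$ is nef, whence
$D.(L-2D)\geq0$, and $-a/b$ is the required extension.
\end{proof}

\begin{cor}
\label{series}
Let $N$ be a line bundle of degree $d$ on $C$.
\begin{itemize}
\item[(a)] If $\phi=2$ and $g\geq8$, or if $L^2\geq8\phi^2$, then $\gon(C)=2\phi$.
\item[(b)] If $L^2\geq26$ and $d<\phi$, then $h^0(N)+h^0(N+\eta)\leq1$.
\item[(c)] Suppose that $H^0(N)\neq0$ and $6d<L^2$. There are a nef divisor $D$ with $D.L\leq2d$, a subspace
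$U\subset H^0(S,D)$ without fixed components and a rational section $z$ of $N-D$, such that $u\mapsto zu_{|C}$ is
an isomorphism $U\to H^0(N)$. The pole divisor of $z$ lies on every member of $|U|$, and
\[ h^0(N)\leq1+d\cdot\max\{2d/L^2,\,1/\phi\}. \]
\end{itemize}
\end{cor}

\begin{proof}
(a) Apply the lemma to a function of degree less than $2\phi$. If $D^2=0$, then $D$ is composed with an elliptic
pencil, and $D.L\geq2\phi$ gives a contradiction. If $D^2>0$, then $\sqrt{2L^2}\leq D.L<4\phi$, so $L^2<8\phi^2$.
When $\phi=2$ we even get $D^2=2$ and $D.L\leq5$, so $L^2\leq12$.

(b) Otherwise the lemma applies to the ratio of two sections, and $D.L-D^2<\phi$. This is impossible. If $D^2=0$,
then $D.L\geq\phi$. If $D^2=2$, then $D.L-2\geq\sqrt{2L^2}-2\geq\phi$. If $D^2\geq4$, then
$D.L-D^2\geq\frac12D.L\geq\sqrt{L^2}\geq\phi$.

(c) Fix $0\neq s_0\in H^0(N)$. Each function $s/s_0$, with $s\in H^0(N)$, has an extension to $S$ whose pole divisor
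has $L$-degree at most $2d$. A rational function on $S$ whose pole divisor has $L$-degree at most $6d$ is zero if it
vanishes on $C$. So the extensions are unique and depend linearly on $s$. Let $U$ be the space they form, and let
$D$ be the pole divisor of a general element of $U$. Only the last inequality remains, and it follows from
$h^0(D)\leq1+\max\{D^2/2,\,D.L/2\phi\}$ and $D^2\leq(D.L)^2/L^2$.
\end{proof}

\section{Standard sections of the normal bundle}
\label{standard}

In this section and the next we assume that $\phi\geq3$. Then $|H|$ embeds a neighborhood of $C$ in $\PP^{g-1}$,
extending the canonical embedding. Let $J^1(H)$ be the bundle of $1$-jets of $H$ on $S$ and set
$\J=J^1(H)_{|C}$. We have exact sequences
\[ 0\to{\Omega^1_S}_{|C}\otimes K\to\J\to K\to0,\qquad 0\to\R\to V\otimes\O_C\to\J\to0, \]
where $\R^*=N_{S/\PP^{g-1}}(-1)_{|C}$. Since $N_{C/S}(-1)=\eta$, we also have
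\[ 0\to\eta\stackrel{\iota}{\longrightarrow}\N\to\R^*\to0. \]

\begin{defn}
Let $A$ be a line bundle on $C$. A section $\psi\in H^0(\N\otimes A)$ is \emph{standard} if
$\psi=\gamma+\iota(\sigma)$ with $\gamma\in V^*\otimes H^0(A)$ and $\sigma\in H^0(A+\eta)$.
\end{defn}

Put $M=K-A$. The image of $\psi$ in $H^0(\R^*\otimes A)$ has a coboundary
\[ o(\psi)\in H^1(\J^*\otimes A)=H^0(\J\otimes M)^*, \]
and $\psi$ is standard if and only if $o(\psi)=0$. The functional $o(\psi)$ vanishes on the image of
\[ \nu_M:V\otimes H^0(M)\to H^0(\J\otimes M). \]

\begin{lemma}
\label{reduction}
Suppose that $M$ is very ample and that all sections of $\N\otimes A$ are standard. Then
$\cork\Phi_{M,K}\leq h^0(L_{|C}-M)$. Equality holds if $L^2$ and $\deg M$ both exceed $4\phi+2p$.
\end{lemma}

\begin{proof}
Since $A+\eta=L_{|C}-M$, the inequality follows from Lemma \ref{dual}. If $\gamma+\iota(\sigma)=0$, then
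$\gamma\in H^0(\J^*\otimes A)$. Under the last hypothesis this group vanishes by (\ref{jacobian}), so $\sigma=0$.
\end{proof}

\begin{notation}
\label{polar}
Suppose that $\psi=\gamma+\iota(\sigma)$, where $\gamma$ and $\sigma$ are only rational sections of
$V^*\otimes A$ and $A+\eta$. Let $W$ be the pole divisor of $\gamma$. Then $\sigma\in H^0(A+W+\eta)$, so $\psi$ is
standard if $W=0$. We view $\gamma$ as a linear map $V\to H^0(A+W)$. The resulting surjection
$V\otimes\O_C\to(A+W)_{|W}$ kills $\R$, because $\psi$ is regular. Hence it factors through $\J$ and defines a first
order differential operator
\[ \partial:H\to(A+W)_{|W}. \]
For $v\in V$, the element $\partial v$ is the polar part of $\gamma(v)$. In local trivializations
$\partial v=av+\theta(v)$, where $\theta:\O_S\to\O_W$ is a derivation, and $a$ together with the values of
$\theta$ generates $\O_W$. Note that $\partial v$ depends only on $v$ modulo $\I_{W/S}^2$.
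\end{notation}

The following criterion is valid in every genus.

\begin{prop}
\label{filtration}
Write $p=\frac52\phi+\lambda$ and suppose that $\lambda\geq4$. If $H^0(A+2F)=0$ and
$\deg A\leq\lambda(\phi-2)-18\phi$, then all sections of $\N\otimes A$ are standard.
\end{prop}

\begin{proof}
We show that $\Hom(\R,A)=0$. Set $\V=f_*H$, $T=2P$ and $i=\lfloor(\lambda-3)/2\rfloor$. By (\ref{pbound}) we have
$L^2\geq2\phi^2+2\phi\lambda$. Hence $(H-2F)^2\geq2\phi^2$ and
\[ (H-T-iF)^2=L^2-4p+8-4i(\phi-2)\geq2\phi^2-4\phi-4\geq2(\phi-2)^2. \]
Lemma \ref{horizontal} gives $\V\geq1$ and $f_*(H-T)\geq i-1$.

As $\V\geq1$, the map $V\otimes\O_{\PP^1}\to J^1(\V)$ is surjective, and its kernel is a sum of copies of $\O(-2)$.
The map $V\otimes\O_S\to J^1(H)$ factors through the middle column of the diagram
\[
\begin{array}{ccccccccc}
0&\to&f^*\V(-2F)&\to&f^*J^1(\V)&\to&f^*\V&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
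0&\to&H(-2F)&\to&J^1(H)&\to&J^1_{S/\PP^1}(H)&\to&0,
\end{array}
\]
whose left column is surjective. So its kernel, which restricts to $\R$ on $C$, has a filtration whose quotients
are a sum of copies of $\O_S(-2F)$, the sheaf $\K_1(-2F)$ and the sheaf $\K_2$, where
\[ \K_1=\Ker\{f^*\V\to H\},\qquad \K_2=\Ker\{f^*\V\to J^1_{S/\PP^1}(H)\}. \]
By hypothesis the first quotient has no nonzero map to $A$.

For the other two, consider the map $f^*(f_*T\otimes f_*T\otimes f_*(H-T))(-T)\to f^*\V$ that evaluates the first
factor and multiplies the other two. It induces maps
\[ f^*\big(\textstyle\bigwedge^2f_*T\otimes f_*(H-T)\big)(-T)\to\K_1,\qquad
f^*\big(\Q_T\otimes f_*(H-T)\big)(-T)\to\K_2. \]
The second one exists because a quadratic relation can be differentiated along the fibers.

Let $q\in C$ be general and let $F_q$ be the fiber through $q$. The fiber of $\K_k$ at $q$ is $H^0(F_q,H-kq)$.
Since $T$ embeds $F_q$ as a smooth intersection of two quadrics, the image of our map at $q$ is
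$H^0(F_q,T-kq)\cdot H^0(F_q,H-T)$. On an elliptic curve, multiplication is surjective for two line bundles of
degree at least $2$, unless they are isomorphic of degree $2$. This exception occurs for at most four points of a
fiber, whereas $C$ meets a general fiber in at least six points. So both maps are surjective at the general point
of $C$.

Now $\Q_T\geq-2$ by Lemma \ref{quadrics}. Also $f_*T\geq-1$, and $f_*T$ contains the rank three subsheaf
$S^2H^0(P)\otimes\O$, so $\bigwedge^2f_*T\geq-1$. Therefore $\K_1(-2F)$ and $\K_2$ are generated at the general point
of $C$ by line bundles $\O_S(aF-2P)$ with $a\geq i-4$. These have no nonzero map to $A$, because
\[ \deg(A+2P+(4-i)F)<\deg A+18\phi-\lambda(\phi-2)\leq0. \qedhere \]
\end{proof}

\section{Curves of large genus}
\label{large}

We argue differently according to whether $\phi$ is large or bounded.

\subsection{Large $\phi$}

\begin{prop}
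\label{largephi}
There is an absolute constant $\delta>0$ with the following property. Suppose that $\phi\geq1/\delta$ and
$\deg A\leq\delta L^2$. Then every $\psi\in H^0(\N\otimes A)$ can be written as in Notation {\rm\ref{polar}} in
such a way that
\begin{itemize}
\item[(a)] if $\deg A\leq\phi$, then $\deg W\leq\frac12\phi$;
\item[(b)] if $S$ is unnodal and $M=K-A$ is very ample, then $W=0$.
\end{itemize}
\end{prop}

Throughout this subsection $\phi\geq1/\delta$ and $\deg A\leq\delta L^2$. The constants implied by $O(\cdot)$ are
absolute, and $\delta$ is taken small with respect to them. We begin by choosing an auxiliary polarization.

\begin{lemma}
\label{B}
There are a very ample divisor $B$ and a sum $\Gamma\geq0$ of nodal curves such that $L-\Gamma-3B$ is nef and big,
$B.L=O(\delta L^2)$, and the numbers $B^2$, $B.\Gamma$, $\Gamma^2$ and $\Gamma.L$ are $O(1)$.
\end{lemma}

\begin{proof}
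The positive cone is tiled by the chambers of the reflection group of $\Num(S)$. Each chamber is spanned by a
$\mathbb Z$-basis $\omega_1,\ldots,\omega_{10}$ with a fixed intersection matrix, where $\omega_1^2=0$ and
$\omega_i^2>0$ for $i>1$ \cite[Ch.II, \S5]{cd}. The nef cone is cut out by reflection hyperplanes, so it is a union
of chambers. Thus $L\equiv\sum a_i\omega_i$ with all $\omega_i$ nef and all $a_i\geq0$. Since
$L.\omega_i\geq\phi$, we have $\sum a_i\leq\delta L^2$.

Fix an integer $\beta\geq1$ such that every ADE configuration of rank at most $9$ supports an effective cycle of
square at least $-\beta^2$ that meets each component negatively. Let $\omega$ be the sum of those $\omega_i$ for which
$a_i>18\beta$. It is big, because $L.\omega_1\geq1/\delta$, and $\omega.L=O(\delta L^2)$. The curves orthogonal to
$\omega$ form a possibly empty ADE configuration. Let $\Gamma_0$ be a cycle on it as above. For any other
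irreducible curve $R$, the Cauchy-Schwarz inequality in $\omega^\perp$ gives
\[ (\Gamma_0.R)^2\leq\beta^2\big((\omega.R)^2/\omega^2-R^2\big)<4\beta^2(\omega.R)^2. \]
Hence $2\beta\omega-\Gamma_0$ is ample, and $B=3(2\beta\omega-\Gamma_0)$ is very ample. With $\Gamma=9\Gamma_0$,
the class $L-\Gamma-3B\equiv L-18\beta\omega$ is nef and big. Cauchy-Schwarz also gives $\Gamma_0.\omega_i=O(1)$,
and $\Gamma_0.\omega_i=0$ when $a_i>18\beta$. So $\Gamma.L=O(1)$. The other bounds are clear.
\end{proof}

\begin{lemma}
\label{mult}
Let $i\in\{0,1\}$ and let $A_1$ be a line bundle on $C$ whose degree is bounded above by $O(\delta L^2)$. There is
an effective divisor $W_1$ on $C$ of degree $O(\delta L^2)$ such that
\[ H^0(S,H-iB)\cdot H^0(K-A_1)\supset H^0(2K-iB-A_1-W_1). \]
\end{lemma}

\begin{proof}
Let $T=H-\Gamma-iB$. We use Castelnuovo-Mumford regularity with respect to $B$ \cite[\S1.8]{la}. As $T-2B$ is nef
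and big, $T$ is $0$-regular. It follows from Mumford's theorem and from $H^1(B)=H^2(\O_S)=0$ that $\M_T$ is
$2$-regular, and then that the kernel $\Z$ of the surjection $H^0(\M_T(2B))\otimes\O_S(-2B)\to\M_T$ is $4$-regular.

A functional on $H^0(T+K-A_1)$ that kills $H^0(S,T)\cdot H^0(K-A_1)$ is the coboundary of a map
$\chi:{\M_T}_{|C}\to A_1$. It vanishes on $H^0(T+K-A_1-W')$ if $\chi$ extends to a map
$H^0(S,T)\otimes\O_C\to A_1+W'$. We will find a divisor $W'\geq0$ of degree $O(\delta L^2)$ that works for every
$\chi$, and then take $W_1=W'+\Gamma_{|C}$.

If $H^0(A_1+2B)=0$, then $\chi=0$. Otherwise let $D,U,z$ be given by Corollary \ref{series}(c) for $A_1+2B$. The
images under $\chi$ of the sections of $\M_T(2B)$ lift to $U$. This gives a map
\[ H^0(\M_T(2B))\otimes\O_S(-2B)\to\O_S(D-2B) \]
whose restriction to $\Z$ vanishes along $C$. That restriction is zero, because $\Z(4B)$ is globally generated and
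$(D+2B-L).L<0$. So $\chi=z\wt\chi_{|C}$ for a map $\wt\chi:\M_T\to\O_S(D-2B)$.

Let $N=T+2B-D$. We have $D.L=O(\delta L^2)$, and $B.D=O(\delta L^2)$ by (\ref{hodge}). Hence
$N.L\leq(1+O(\delta))L^2$ and $N^2\geq(1-O(\delta))L^2$. Let $N-\Gamma'$ be a nef reduction of $N$. Then
$(N-\Gamma').L\geq\sqrt{N^2L^2}$, so $\Gamma'.L=O(\delta L^2)$. Since $H^1(\Gamma'-N)=0$, the map $\wt\chi$ extends
to $H^0(S,T)\otimes\O_S\to\O_S(D-2B+\Gamma')$. We take for $W'$ the sum of $\Gamma'_{|C}$ and the pole divisor of
$z$. The latter has degree at most $D.L$.
\end{proof}

\begin{lemma}
\label{somepoles}
Every $\psi\in H^0(\N\otimes A)$ can be written as in Notation {\rm\ref{polar}} with $\deg W=O(\delta L^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{mult} there are effective divisors $W_1,W_2$ of degree $O(\delta L^2)$ such that
\begin{align*}
H^0(S,H-B)\cdot H^0(M-B)&\supset H^0(K+M-2B-W_1),\\
V\cdot H^0(M-W_1)&\supset H^0(K+M-W_1-W_2).
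\end{align*}
For $b,b'\in H^0(B)$, $s\in H^0(S,H-B)$ and $t\in H^0(M-B)$ we have
\[ \nu_M(sb\otimes tb'-sb'\otimes tb)=st(b'db-b\,db'). \]
The forms $b'db-b\,db'$ generate $\Omega^1_S(2B)$. Three general linear combinations of them give a surjection
$\O_C^{\oplus3}\to\Omega^1_S(2B)_{|C}$ with kernel $\eta-4B$. As $H^1(K+M+\eta-6B-W_1)=0$, the first inclusion shows
that $\Im\nu_M$ contains $H^0(\Omega^1_S\otimes(K+M-W_1))$. By the second inclusion, $\Im\nu_M$ then contains
$H^0(\J\otimes(M-W_1-W_2))$. So $o(\psi)$ vanishes on this space, which means that $\psi$ is standard as a section
of $\N\otimes(A+W_1+W_2)$.
\end{proof}

Fix such an expression for $\psi$. For $0\leq Y\leq W$, let $m(Y)$ be the rank of the map $V\to H^0((A+W)_{|Y})$
induced by $\partial$.

\begin{lemma}
\label{rank}
We have $\deg Y=O(m(Y)+1)$.
\end{lemma}

\begin{proof}
Let $r=h^0(B)=O(1)$. The sections $s\in H^0(S,H-B)$ such that $\partial(sb)=0$ on $Y$ for all $b\in H^0(B)$ form a
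subspace of codimension at most $r\,m(Y)$. Take such an $s$ and work locally, trivializing $B$ by a global section.
Then $\partial s=0$ and $s\,\theta(b)=0$ on $Y$ for all $b$. Since $B$ is very ample, $s\theta=0$ on $Y$. Hence
$as^2=s\,\partial s=0$, and so $s^2=0$ on $Y$. Thus $s$ vanishes on $Y'=\lceil Y/2\rceil$.

It follows that $Y'$ imposes at most $r^2m(Y)$ conditions on $H^0(B)\cdot H^0(S,H-B)$. By regularity this space
contains $H^0(H-\Gamma)$, which has codimension $L.\Gamma-\frac12\Gamma^2=O(1)$ in $V$. On the other hand, $Y'$
imposes $\deg Y'+1-h^0(Y')$ conditions on $V$. This number is at least $(1-O(\delta))\deg Y'$ by Corollary
\ref{series}(c).
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{largephi}}]
(a) By Corollary \ref{series}(c),
\[ m(W)\leq h^0(A+W)\leq1+O(\delta)(\phi+\deg W). \]
So Lemma \ref{rank} gives $\deg W=O(\delta\phi)$.

(b) Suppose that $W\neq0$. We first show that $V\to H^0(H\otimes\O_S/\I_W^2)$ is surjective. If not, let $Z$ be
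a minimal subscheme of the scheme defined by $\I_W^2$ that fails to impose independent conditions on $|H|$. Its
length $\ell$ is at most $3\deg W$, so $4\ell<L^2$. By the theorem of Beltrametti and Sommese \cite[Thm.2.1]{bs},
such a $Z$ lies on an effective divisor $\Theta$ with $L.\Theta<2\ell$. The divisor $\Theta$ does not contain $C$.
It is nef because $S$ is unnodal, so $L.\Theta\geq\phi\geq1/\delta$. Let $Y_0=W\cap\Theta$. Then
$\I_{Y_0}^2\subset\I_Z$, whence $\deg Y_0\geq\ell/3>L.\Theta/6$.

Let $D,U,z$ be given by Corollary \ref{series}(c) for $A+W$. Let $W_z$ be the pole divisor of $z$ and put
$Y=\max(Y_0-W_z,0)$. A general member of $|U|$ contains $W_z$ and meets $\Theta$ properly. Therefore
\[ \deg Y\geq\deg Y_0-D.\Theta,\qquad h^0(\O_\Theta(D))\leq h^0(\O_\Theta)+D.\Theta. \]
If $u\in U$ vanishes on $\Theta$, then $zu$ vanishes on $Y$, so $m(Y)\leq h^0(\O_\Theta(D))$. Moreover
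$D.\Theta=O(\delta L.\Theta)$ by (\ref{hodge}), and $h^0(\O_\Theta)=1+h^1(K_S+\Theta)\leq1+L.\Theta/2\phi$. Thus
$m(Y)+1=O(\delta L.\Theta)$, while $\deg Y\geq(\frac16-O(\delta))L.\Theta$. This contradicts Lemma \ref{rank}.

Now let $q$ be a point of multiplicity $w\geq1$ in $W$, and take local coordinates $y,s$ at $q$ with $C=\{s=0\}$.
There is a local section $v$ for which $\partial v$ is a nonzero element of order $w-1$ or $w-2$. Indeed, if
$\theta(s)$ is a unit, take $v=sy^{w-1}$. If $\theta(y)$ is a unit, take $v=y^w$. Otherwise $a$ is a unit,
$\theta(y)=by$ and $\partial y^i=(a+ib)y^i$. Here $a+ib$ is a unit for some $i\geq0$ in $\{w-2,w-1\}$.

By the surjectivity proved above, some element of $\gamma(V)$ has pole divisor $q$ or $2q$. So
$h^0(A+2q)>h^0(A)$, and by Riemann-Roch $M$ is not very ample.
\end{proof}

\subsection{Bounded $\phi$}

In this subsection $\phi\geq3$ is fixed. The constants implied by $O(1)$ depend only on $\phi$, and $g$ is large in
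terms of $\phi$. In particular $\gon(C)=2\phi$ by Corollary \ref{series}(a). By Lemma \ref{horizontal},
\begin{equation}
\label{nef}
L-tF\ \text{ is nef and big for }\ t\leq L^2/8\phi.
\end{equation}

\begin{prop}
\label{smallphi}
Suppose that $\deg A\leq L^2/20\phi$ and that $\N\otimes A$ has a section which is not standard. Then
$h^0(A+W_0)>h^0(A)$ for some effective divisor $W_0$ of degree at most $3$. If $S$ is unnodal and $\phi\geq4$, we can
take $\deg W_0\leq2$.
\end{prop}

We need two lemmas. The first compares $C$ with $S$, in the manner of \cite{wa1}.

\begin{lemma}
\label{bounded}
There is an integer $c\geq2$, depending only on $\phi$, such that $\cork\nu_{K-tF}\leq c$ for
$0\leq t\leq L^2/8\phi$.
\end{lemma}

\begin{proof}
Write $H=H_0+jF$ with $2\phi^2\leq H_0^2<2\phi^2+4\phi$. Then $j-t$ is large. Set $\V_0=f_*H_0$, $H'=H-tF$ and
$G=H+H'$. The wedge product with $df$ gives an exact sequence
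\begin{equation}
\label{omega}
0\to\O_S(\Delta-2F)\to\Omega^1_S\to\O_S(K_S+2F),
\end{equation}
where $\Delta$ is the sum over all fibers $F_0$ of $F_0-(F_0)_{\rm red}$. It is contained in a sum of $O(1)$ fibers.

The multiplication and Gaussian maps of the fibers give maps of bundles
\[ \V_0\otimes\V_0\to f_*(2H_0),\qquad \textstyle\bigwedge^2\V_0\to f_*(2H_0+K_S+2F). \]
They are generically surjective, since both maps are surjective for a line bundle of degree at least $5$ on an
elliptic curve \cite[Thm.1]{bel}. By Lemma \ref{horizontal} and Riemann-Roch, these bundles have bounded rank and
summands of bounded degree. So the kernels have summands of bounded degree and the cokernels have bounded length.
After a large twist, the maps on global sections therefore have corank $O(1)$. Note also that, for large $a,b$,
the space $H^0(\V_0(a))\otimes H^0(\V_0(b))$ surjects onto $H^0(\V_0\otimes\V_0(a+b))$.

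Let $I$ be the image of $V\otimes H^0(H')$ in $H^0(S,J^1(H)\otimes H')$. By the above, the image of $I$ in $H^0(G)$
has codimension $O(1)$, and so does the image of $I\cap H^0(\Omega^1_S(G))$ in $H^0(G+K_S+2F)$. Furthermore $I$
contains $H^0(H-F)\cdot H^0(H'-F)\,df$. This space has codimension $O(1)$ in $H^0(G-2F)$, hence in
$H^0(G+\Delta-2F)$. By (\ref{omega}), $I$ has codimension $O(1)$.

It remains to bound the corank of the restriction to $C$, which is at most $h^1(J^1(H)\otimes(H'-L))$. With
$G'=L-tF$, this is at most $h^1(\Omega^1_S(G'))$ by (\ref{nef}). We have $\chi(\Omega^1_S(G'))=G'^2-10$ and
$h^2(\Omega^1_S(G'))=h^0(\Omega^1_S(-G'))=0$, while $h^0(\Omega^1_S(G'))\leq G'^2+O(1)$ by (\ref{omega}). Hence
$h^1(\Omega^1_S(G'))=O(1)$.
\end{proof}

Let $\wt C$ and $\wt H$ be the pull-backs of $C$ and $H$ to the K3 cover $\wt S$. The curve $\wt C\in|\wt H|$ is smooth
and connected, and $\gon(\wt C)\geq\gon(C)\geq6$, so $\Cliff(\wt C)\geq3$. By \cite{sd}, the image $X$ of $\wt S$
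under $|\wt H|$ is a projectively normal surface with rational double points, having the canonical curve $\wt C$ as
a hyperplane section. By \cite{vo1,sch2}, the ideal of $\wt C$ is generated by quadrics and the relations among
them are generated by linear ones. The same then holds for $X$. The last step of the next proof uses Koszul
relations as in \cite{ve} and \cite[Lemma 2.5]{kl}.

\begin{lemma}
\label{rankone}
Let $Y$ be an effective divisor on $\wt C$ and let $\partial=a+\theta:\wt H\to\O_Y$ be a first order differential
operator. Suppose that $\partial v=u(v)\cdot1$ for all $v\in H^0(\wt H)$, where $0\neq u\in H^0(\wt H)^*$. Then
$\deg Y\leq3$, and $\deg Y\leq2$ if $S$ is unnodal.
\end{lemma}

\begin{proof}
Let $s$ be the equation of $\wt C$. If $u(s)=0$, then $\theta(s)=0$. So $u$ belongs to $H^0(\omega_{\wt C})^*$ and,
as a section of the twisted normal bundle of $\wt C$, it vanishes on $Y$. Then $\deg Y\leq2$ by Lemma
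\ref{tangent}.

Assume now that $u(s)\neq0$. Passing to a subdivisor, we may suppose that $w=\deg Y$ is $3$ or $4$. The point $u$
and the scheme $Y$ span a linear space $\Lambda\cong\PP^w$. Let $Q=\sum Q_{ij}v_iv_j$, with $Q_{ij}=Q_{ji}$, be a
quadric containing $X$. Applying $\theta$ to this relation we get $\sum Q_{ij}v_i\,\partial v_j=0$ on $Y$. In other
words, the polar form $Q(u,\cdot)$ vanishes on $Y$.

Suppose that $u\in X$. Then $\Lambda$ lies in the embedded tangent space of $X$ at $u$, which has dimension at most
$3$. So $w=3$. Moreover $X$ contains the line joining $u$ to a point of $Y$. This line gives a curve of $L$-degree
$1<\phi$ on $S$, which must be nodal.

Suppose that $u\notin X$. Choose a basis $Q_0,Q_1,\ldots$ of the quadrics containing $X$, with $Q_0(u)\neq0$ and
$Q_i(u)=0$ for $i\geq1$. For $i\geq1$ the restriction ${Q_i}_{|\Lambda}$ vanishes to order two at $u$. So in every
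linear relation $\sum l_iQ_i=0$ we have ${l_0}_{|\Lambda}=0$. The Koszul relation between $Q_0$ and $Q_i$ is a
combination of linear ones, whence ${Q_i}_{|\Lambda}=0$ for all $i\geq1$. Then $X\cap\Lambda$ is a quadric of dimension
at least $2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{smallphi}}]
Let $\psi$ be a section which is not standard. By (\ref{pbound}), the bound on $\deg A$ in Proposition
\ref{filtration} is at least $L^2/6-O(1)$. So $A+2F$ is effective, of degree $t\leq L^2/20\phi+4\phi$. A divisor in
$|A+2F|$ is contained in some $\Theta_1\in|tF|$, and this gives an inclusion $A\subset\O_C((t-2)F)$.

For $h\in H^0(S,cF)$, consider $h\psi\in H^0(\N((t+c-2)F))$. By Lemma \ref{bounded}, the linear map
$h\mapsto o(h\psi)$ has rank at most $c$. So $h\psi$ is standard for some $h\neq0$. By (\ref{nef}), all sections on
$C$ of $(t+c-2)F$ and of $(t+c-2)F+\eta$ come from $S$. Dividing by $h$ we obtain
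\begin{equation}
\label{vertical}
\psi=z\,\big(\mathbf u+\iota(\varsigma)\big).
\end{equation}
Here $z$ is a rational section of $A$ and $\mathbf u$ is a rational function on $\PP^1$ with values in $V^*$. The
term $\varsigma$ is zero, or the restriction of a rational section of $K_S$ whose divisor is $E-E'$ plus a
combination of fibers. We use Notation \ref{polar} with $\gamma=z\mathbf u$. The divisor $W$ is nonzero and lies in
$\Theta=\Theta_1+\operatorname{div}(h)$. By (\ref{nef}),
\begin{equation}
\label{onto}
V\to H^0(H_{|2\Theta})\ \text{ is surjective.}
\end{equation}

Let $F_0$ be a fiber that meets $W$, let $x$ be a coordinate on $\PP^1$ vanishing at $f(F_0)$, and let $Y$ be the
part of $W$ supported on $F_0$. Moving a power of $x$ into $z$, we may assume that $\mathbf u$ is regular at $0$
and that $u:=\mathbf u(0)\neq0$. Then $z$ trivializes $A+W$ along $Y$, and we regard $\partial$ as an operator
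$H\to\O_Y$. Let $V_0$ be the space of sections of $H$ defined near $F_0$. By (\ref{onto}), for every $v\in V_0$
the element $\partial v$ lies in the subring $\CC[x]\subset\O_Y$. We denote its constant term by $u(v)$. Again by
(\ref{onto}), some element of $\gamma(V)$ has polar part $\partial v$ along $Y$ and no other poles. Its pole divisor
has degree $\dim(\partial v\cdot\O_Y)$. So it suffices to find $v\in V_0$ with
\[ 0<\dim(\partial v\cdot\O_Y)\leq3, \]
and with $2$ in place of $3$ if $S$ is unnodal and $\phi\geq4$.

\begin{claim}
\label{cases}
There is $v\in V_0$ with $\partial v\neq0$ such that either $\dim(\partial v\cdot\O_Y)=2$, or
$\dim(\partial v\cdot\O_Y)\leq\deg Y'$ for a divisor $Y'\leq Y$ on which $\partial:V_0\to\O_{Y'}$ has rank one.
In the second case, either $Y'=Y\cap F_0$ or $u$ represents a point of $Y$.
\end{claim}

\begin{proof}
Let $n$ be the largest integer such that $x^n\neq0$ in $\O_Y$. The numbers $\ell_i=\dim x^i\O_Y/x^{i+1}\O_Y$ are
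nonincreasing. If $x^n\in\partial V_0$, we take $Y'=Y\cap F_0$, since $\ell_n\leq\ell_0$. Assume that
$x^n\notin\partial V_0$.

The map $\tau v=\partial(xv)-x\partial v=\theta(x)v$ is $\O_S$-linear and sends $V_0$ into $\CC[x]$. We have
\[ \partial(x^iv)=x^i\partial v+ix^{i-1}\tau v. \]
Taking $i=n+1$, we see that $\tau v$ has no constant term. Also $n\geq1$, as $u\neq0$. Write
$\tau v=\tau_1(v)x+\cdots$, so that $\partial(x^iv)=(u+i\tau_1)(v)x^i+\cdots$. Taking $i=n$ we get
$u=-n\tau_1$. Thus $\tau:H\to x\O_Y/x^2\O_Y$ is a surjection of sheaves that has rank one on $V$. Since $K$ is very
ample, $\ell_1=1$ and $u$ represents a point of $Y$.

As $u+(n-1)\tau_1\neq0$, some $\partial v$ generates $x^{n-1}\O_Y$. If $n\geq2$, this ideal has dimension
$\ell_{n-1}+\ell_n=2$. If $n=1$, then $\partial V_0$ is a subspace of $\langle1,x\rangle$ that does not contain $x$,
and we take $Y'=Y$.
\end{proof}

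It remains to bound $\deg Y'$. After multiplying $\partial$ by a unit, we have $\partial v=u(v)\cdot1$ on $Y'$. If
$F_0$ is not a multiple fiber, the K3 cover is trivial over every infinitesimal neighborhood of $F_0$. By
(\ref{onto}), Lemma \ref{rankone} applies to a copy of $Y'$ in $\wt C$, and we are done.

Suppose then that $F_0=2E$, the case of $E'$ being the same, and that $\deg Y'\geq3$. The section $\varsigma$ is
regular along $Y$ and, if nonzero, has odd order along $E$. So it vanishes on $Y\cap E$. By (\ref{vertical}),
$u\in H^0(\N)$ vanishes on $Y\cap E$. By Lemma \ref{tangent}, $Y$ is supported at one point $q$, and the local
intersection number $r=(E.C)_q$ is at most $2$. Moreover $u$ represents $q$. For $r=2$ this follows from Lemma
\ref{tangent}. For $r=1$ it follows from Claim \ref{cases}, since then $\deg(Y\cap F_0)\leq2$.

Trivialize $H$ at $q$ by an element of $V$ on which $u$ takes the value $1$. Then $\partial=1+\theta$, and
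\begin{equation}
\label{euler}
\theta(v)=-v\ \text{ on }Y'\ \text{ for every }v\in V\text{ vanishing at }q.
\end{equation}
These sections generate the maximal ideal $\mathfrak m$ of $\O_{S,q}$. Therefore
$\theta(h)\equiv-ih\bmod\mathfrak m^{i+1}\O_{Y'}$ for every $h\in\mathfrak m^i$.

The bundle $K-E$ is very ample because $\gon(C)>\phi+2$, and its sections come from $S$ because $H^1(K_S-E)=0$. So
there are $v_1,v_2\in V$ such that $v_1$ is a local equation of $E$ at $q$, and $y=v_2/v_1$ is regular at $q$ and
restricts to a local parameter on $C$. By (\ref{euler}), $v_1\theta(y)=0$ on $Y'$. This element generates
$\mathfrak m^{r+1}\O_{Y'}$, so $\deg Y'\leq r+1\leq3$.

Finally let $S$ be unnodal and $\phi\geq4$. Choose local coordinates $y_1,y_2\in V$ at $q$, with $\{y_2=0\}$ tangent
to $C$. The scheme defined by $(y_2,y_1^3)$ imposes independent conditions on $V$. So some
$v\in V\cap\mathfrak m^2$ has order exactly $2$ on $C$. Then $\theta(v)\equiv-2v\bmod\mathfrak m^3\O_{Y'}$, which
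contradicts (\ref{euler}) as $\deg Y'\geq3$. Hence $\deg Y'\leq2$ in this case.
\end{proof}

\section{Proof of the main theorem}
\label{proof}

\begin{proof}
Set $A=K-M$. In cases (i) and (ii) we have $h^0(L_{|C}-M)=0$, so we must prove surjectivity.

(i) By Corollary \ref{series}(a), $C$ is tetragonal and $|F|$ cuts a $g^1_4$ on it. We use the notation of
\S\ref{tetra}. The bundle $H$ embeds a general fiber of $f$ as an elliptic quartic, on which $C$ cuts a plane
section. So the restriction map $f_*H\to f_*K$ has rank $3$. It is surjective on global sections, hence its image is
$\E$. No quadric through an elliptic quartic contains a plane, so $\Q_H$ injects into $\O(b_1)\oplus\O(b_2)$. By
Lemma \ref{quadrics},
\begin{equation}
\label{b2}
b_2\geq(g-9)/2.
\end{equation}
Thus $\deg(2K-b_iF)\leq2g+14$ for $i=1,2$, and we conclude by Proposition \ref{tetragonal}.

(ii) Here $C$ is not hyperelliptic and $g\geq6$. Write $p=\frac52\phi+\lambda$. If $\lambda\geq4$, then
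\[ \deg A\leq-14\phi-8\leq\lambda(\phi-2)-18\phi \]
and $H^0(A+2F)=0$. So Proposition \ref{filtration} and Lemma \ref{reduction} apply.

Otherwise $2p\leq5\phi+7$. By Theorem \ref{known}(c) we may assume that $\deg M\leq4g+1$. Then
$L^2\geq14\phi+3>4\phi+2p$, and in particular $2\phi$ and $p$ are at most $g-1$. By (\ref{jacobian}), the Wronskians
of the pencils cut on $C$ by $|F|$ and $|P|$ have at most $4\phi+2p$ common zeros. Since
\[ 2g-3+6\phi+3p\leq2g+\tfrac12(27\phi+15)\leq2g+14\phi+6, \]
we conclude by Proposition \ref{twopencils}.

For (iii) and (iv), let $\delta$ be as in Proposition \ref{largephi} and put $\epsilon=\delta/20$. Take $g_0$ so
large that Proposition \ref{smallphi} and the equality $\gon(C)=2\phi$ hold for each of the finitely many values
$3\leq\phi<1/\delta$. We have $\phi\leq\sqrt{L^2}$ and $2p\leq\frac13L^2+3\phi$. So, after enlarging $g_0$, in both
cases $\deg A\leq\epsilon L^2$, and $L^2$ and $\deg M$ exceed $\max\{26,4\phi+2p\}$. By Lemma \ref{reduction} it
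suffices to show that every $\psi\in H^0(\N\otimes A)$ is standard. As $M$ is very ample,
\begin{equation}
\label{veryample}
h^0(A+W_0)=h^0(A)\ \text{ for every effective divisor }W_0\text{ of degree at most }2.
\end{equation}
Hence (iv) follows from Proposition \ref{largephi}(b) if $\phi\geq1/\delta$, and from Proposition \ref{smallphi}
otherwise.

In case (iii) we have $\deg A\leq\frac12\phi-2$. We claim that $\psi$ is standard as a section of $\N\otimes A'$,
for some $A'=A+W$ with $W\geq0$ and $\deg A'<\phi$. For $\phi\geq1/\delta$ this is Proposition \ref{largephi}(a).
Suppose that $\phi<1/\delta$ and that $\psi$ is not standard. Proposition \ref{smallphi} gives an effective line
bundle $A'=A+W_0$ of degree at most $\frac12\phi+1<\phi$. Since $\deg A'+3<2\phi=\gon(C)$, adding three points to
$A'$ does not increase its number of sections. The claim follows by applying Proposition \ref{smallphi} to $A'$.

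By Corollary \ref{series}(b) we now have either $\psi=\iota(\sigma)$ with $\sigma\in H^0(A'+\eta)$, or $\psi=zu$ with
$z\in H^0(A')$ and $0\neq u\in V^*$. In the first case $\sigma\in H^0(A+\eta)$, since $\iota$ vanishes nowhere. In the
second case, the pole divisor of $z$ as a section of $A$ is contained in the zero divisor of $u$. It has degree at
most $2$ by Lemma \ref{tangent}, so $z\in H^0(A)$ by (\ref{veryample}). In both cases $\psi$ is standard.
\end{proof}

\begin{rem}
\label{sharp}
The hypotheses are sharp in the following respects.

(a) \emph{Degree $2g$.} Let $M=K+2q$ for a point $q\in C$. Then $H^0(M)=V\oplus\CC\xi$, where $\xi$ has a double
pole at $q$. If $\xi\otimes s+\sum t_i\otimes s_i\in\Ker\mu_{M,K}$ with $s,s_i,t_i\in V$, then $s$ vanishes twice at
$q$. So $\Im\Phi_{M,K}\subset H^0(3K+q)$, and $\Phi_{M,K}$ is not surjective.

(b) \emph{The case $\phi=2$, $g\geq8$.} The bundle $M=2K-b_2F$ has degree at least $2g+6$, and $\Phi_{M,K}$ is not
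surjective by Proposition \ref{tetragonal}. The optimal degree bound is therefore $4g-3-4b_2$. By (\ref{b2}) it
lies between $2g+7$ and $2g+15$. The estimate (\ref{b2}) should be compared with $b_2\geq1$, proved in
\cite[Thm.5.1]{kl} for general $C$ and $g\geq7$.

(c) \emph{The case $\phi=3$ in degree $2g-2$.} Let $S$ be unnodal, $E$ smooth and $g$ large. Then $|H|$ embeds $E$
as a plane cubic. Let $q$ be a flex, and let $C\in|L|$ be general among the curves tangent to $E$ at $q$. It is
smooth, and $E_{|C}=2q+q'$ with $q'\neq q$, because $L_{|E}\neq H_{|E}$. The tangent line to $C$ at $q$ meets $S$
there with length at least $3$, so the osculating plane of $C$ at $q$ is the tangent plane of $S$. Hence a vector
$u$ representing $q$ vanishes in $\N$ on $2q$, with leading coefficient in the image of $\iota$. For suitably scaled
equations $e,e'$ of $E,E'$, the section $e'u+\iota(e)$ of $\N(E')$ is then nonzero and vanishes on $3q$.

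Put $A=E'_{|C}-3q=\eta+q'-q$ and $M=K-A$. By Lemma \ref{extension}, a rational section of $\eta$ with at most three
poles has divisor $\pm(E-E')_{|C}$. Since $q$ and $q'$ both lie on $E$, it follows that $h^0(A+W_0)=0$ for every
effective $W_0$ of degree $2$. So $M$ is very ample of degree $2g-2$ and $h^0(L_{|C}-M)=0$, but $\Phi_{M,K}$ is not
surjective by Lemma \ref{dual}. Thus the degree bound in (iii) is optimal for $\phi=3$, and (iv) fails for $\phi=3$.

(d) \emph{Small genus.} If $L^2=10$ and $\phi=3$, a general $C\in|L|$ is a tetragonal curve of genus $6$ with
$b_2=0$, and $\Phi_{2K,K}$ is not surjective \cite[Prop.2.18]{kl}. So (iii) needs some hypothesis on the genus.
\end{rem}

\end{document}
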